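# A Coding Theorem for the Effective Capacity: The Exact Energy Cost of QoS Constraints over Fading Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy needed to meet a statistical quality of service (QoS) constraint over a fading channel is determined, with a converse that covers all codes. Effective capacity theory assumes error-free decoding. Here a bit remains in the backlog until it is correctly decoded, and the QoS exponent $\theta$ is the decay rate, per nat, of the tail of this backlog. The transmitter may learn the fading causally, but not the noise. It is shown that at any bandwidth, and for Markov-modulated fading and arrivals, no scheme outperforms an error-free queue whose signal-to-noise ratio is divided by $\kappa(\theta)$, where $\kappa(\theta)=(1+\sqrt\theta)^2$ for $\theta\le1$ and $\kappa(\theta)=2(1+\theta)$ for $\theta\ge1$. The bound is attained in the wideband and low-power regimes with one bit of feedback per frame. This gives the minimum bit energy for every $\theta$ and the wideband slope for $\theta\le1$.

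The minimum bit energy is also found when there is no feedback, so that transmission is necessarily at a fixed rate. A special case is the fixed-delay reliability function of the infinite-bandwidth Gaussian channel at all rates, including those below the critical rate.

## I. Introduction

A wireless link must overcome both fading and noise on a limited energy budget. Its efficiency is measured by the energy spent per bit, which is smallest at low signal-to-noise ratio (SNR). Verdú [1] showed that performance in this regime is summarized by the minimum bit energy and the wideband slope.

Many applications also limit the delay, about which Shannon capacity says nothing [2]. The usual tool for such requirements is the effective capacity of Wu and Negi [3], the counterpart of the effective bandwidth of a source [4]. It is the largest constant arrival rate for which the tail of the queue length decays with a prescribed exponent $\theta$. Gursoy, Qiao and Velipasalar [5] computed the resulting bit energies and slopes for variable-rate transmission. Qiao, Gursoy and Velipasalar [6] did so for a fixed-rate transmitter that learns only whether each frame was in outage. For Rayleigh fading at low power they obtained 2.75 dB, whatever the value of $\theta$.

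These results assume that a frame carries any rate below its instantaneous capacity without error. A QoS constraint, however, concerns events of exponentially small probability, and decoding errors are such events. Finite-blocklength refinements [7], [8] include the errors but fix the coding architecture. Negi and Goel [9] placed a streaming code behind a queue whose server follows the fading, and obtained achievable exponents.

On the converse side, Pinsker [10], Sahai [11], and Palaiyanur and Sahai [12] showed that the sphere-packing bound limits the delay exponent without feedback. This is tight only above the critical rate, even for the infinite-bandwidth Gaussian channel [13]. Sahai [11] also bounded the exponent when the channel output is fed back. The setting of effective capacity lies between these two, since the transmitter reacts to the fading but not to the noise. To our knowledge, no tight converse has been available for it.

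In this paper, we prove such a converse and match it at low SNR. The effective capacity formula becomes a coding theorem once the SNR is divided by

$$
\kappa(\theta)=\begin{cases}(1+\sqrt\theta)^2,&0\le\theta\le1,\\ 2(1+\theta),&\theta\ge1.\end{cases}\tag{1}
$$

This factor does not depend on the fading or on the arrivals.

The main step is an inequality that holds for every code on every fading path. Pinsker's argument pays for atypical noise throughout the delay window of a bit. That is too much when the bit spends part of the window in a queue. Our change of measure is driven by a causal estimate of the transmitted signal, and its cost is proportional to the information received about the bit and its successors, whatever the structure of the code. The proof borrows the genie of [10], [11], the two-part idea behind the straight-line bound [14], and the filtering identities of [15], [16]. The direct part is a variant of the queued code of [9].

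Section II describes the model and Section III collects the tools. Section IV proves the coding theorem. Sections V and VI treat the wideband and low-power regimes, Section VII removes the feedback, and Section VIII concludes.

## II. System Model

Time is divided into frames of $T$ seconds, each with $N=TB$ complex symbols, where $B$ is the bandwidth. The fading is constant in a frame and known to the receiver. After the phase is removed and the noise is normalized, frame $t$ is described by

$$
y_t=\sqrt{z_t}\,x_t+n_t,\qquad x_t\in\mathbb R^{2N},\qquad \|x_t\|^2\le2N\,\mathsf{SNR}.\tag{2}
$$

Here $z_t$ is the power gain, the $n_t$ are independent standard Gaussian vectors, and $\mathsf{SNR}=\bar P/(N_0B)$. We write $\mathcal E=\bar PT/N_0=N\,\mathsf{SNR}$. Information is measured in nats, so an exponent $\theta$ here equals $\theta\ln2$ per bit, the unit of [6].

The data are independent uniform bits. An amount $a_t\in[0,a_{\max}]$ arrives at the start of frame $t$, and $A_t=a_1+\dots+a_t$. Bit $j$ is available in frame $t$ if $j\ln2\le A_t$.

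Arrivals and gains are modulated by a stationary irreducible finite-state Markov chain $J_0,J_1,\dots$. Given the chain, the pairs $(a_t,z_t)$ are independent, with a law that depends only on $J_t$. We assume $\mathbb Ez>0$ and $\mathbb Ez^2<\infty$. A chain with one state gives the block fading of [6]. We call $(J_t,a_t,z_t)$ the *environment* and write $\mathcal F_t$ for its history through frame $t$. It is independent of the data and the noise.

In a *scheme*, $x_t$ is any function of the available bits, of $\mathcal F_t$, and of randomness shared with the receiver. Every feedback signal determined by the fading is thus allowed, including the outage indicator of [6]. After frame $t$, the receiver estimates all available bits from $y_1,\dots,y_t$, $\mathcal F_t$ and the shared randomness. If the longest correct prefix of this estimate has $\ell_t$ bits, the *backlog* is

$$Q_t=A_t-\ell_t\ln2 .$$

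The exponent $\theta>0$ is *achievable* if there are schemes, which may depend on $q$, such that

$$
\limsup_{q\to\infty}\frac1q\ln\sup_t\mathbb P\{Q_t\ge q\}\le-\theta.\tag{3}
$$

For a constant arrival rate $a$, this says that the probability of missing a deadline of $d$ frames decays as $e^{-\theta ad}$. We denote by $C^\star(\theta)$ the supremum of the constant rates, in nats per frame, at which $\theta$ is achievable.

## III. Preliminaries – Effective Capacity, Tilting, and Random Coding

For a function $f(a,z)$ that is bounded above, let

$$
\Lambda[f]=\lim_{t\to\infty}\frac1t\ln\mathbb E\exp\sum_{i=1}^tf(a_i,z_i).
$$

Then $e^{\Lambda[f]}$ is the Perron root of the matrix with entries $\mathbb P\{J_1=l\mid J_0=k\}\,\mathbb E[e^f\mid J_1=l]$. Let $h$ be its positive right eigenvector. We use the following standard facts [17, Chs. XI and XIII]. Throughout, $K$ denotes a constant whose value may change from line to line.

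* **(F1)** The expectation of $\exp\sum f$ over $\ell$ consecutive frames is at most $Ke^{\ell\Lambda[f]}$. If each number $\mathbb E[e^f\mid J=l]$ is multiplied by a factor in $[e^{-\eta},e^\eta]$, then $\Lambda[f]$ changes by at most $\eta$.

* **(F2)** The martingale
$$
L_t=\frac{h(J_t)}{h(J_0)}\exp\Big(\sum_{i\le t}f(a_i,z_i)-t\Lambda[f]\Big)\tag{4}
$$
is the density on $\mathcal F_t$ of a tilted law $\tilde{\mathbb P}$. Under this law the environment is again modulated by an irreducible chain, so integrable time averages converge almost surely. The time average of $f$ converges to a limit that is at least $\Lambda[f]$, because $\tilde{\mathbb E}\ln L_t\ge0$.

* **(F3)** The function $\phi(s)=-\Lambda[-sz]$ is concave, nondecreasing and differentiable on $[0,\infty)$, with $\phi'(0)=\mathbb Ez$. Under the tilt by $f=-sz$, the average gain converges to $\phi'(s)$.

The effective capacity of an error-free server that removes $r(z_t)$ nats in frame $t$ is

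$$C_E(\theta;r)=-\Lambda[-\theta r]/\theta .$$

The effective bandwidth of the arrivals is $\alpha(\theta)=\Lambda[\theta a]/\theta$. If arrivals and fading are independent, then $\Lambda[\theta(a-r)]=\theta(\alpha(\theta)-C_E(\theta;r))$.

As in [5], [6], the bit energy is $E_b/N_0=\mathcal E\ln2/C^\star(\theta)$. If the spectral efficiency has the expansion $C^\star/N=c_1\mathsf{SNR}-c_2\mathsf{SNR}^2+o(\mathsf{SNR}^2)$, then the wideband slope is $\mathcal S_0=c_1^2/c_2$ [1].

Finally, we recall Gallager's bound [18, Thm. 5.6.1] for antipodal inputs. For $0\le\rho\le1$ and a standard Gaussian variable $G$, put

$$
e_0(P)=\frac P2-\ln\mathbb E\cosh^{1+\rho}\Big(\frac{\sqrt P\,G}{1+\rho}\Big),\qquad e(z)=2Ne_0(\mathsf{SNR}\,z).
$$

Suppose that the transmitted word and $M$ competitors each have independent equiprobable entries $\pm\sqrt{\mathsf{SNR}}$, and that each competitor is independent of the transmitted word. Given the gains, the probability that some competitor is at least as likely as the transmitted word is at most

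$$
M^\rho\exp\Big(-\sum_ie(z_i)\Big),\tag{5}
$$

where the sum runs over the frames used.

## IV. The Coding Theorem

We begin with a fixed sequence of gains. The following result constrains the error probabilities of messages with successive deadlines. The encoder may know all messages and all gains in advance.

**Theorem 1.** *For every $\theta>0$ and integer $m\ge1$ there are constants $K$ and $g_0$, depending only on $\theta$ and $m$, with the following property. Fix $N$, $\mathsf{SNR}$ and the gains, and put*

$$S_t=\sum_{i\le t}N\ln\big(1+\mathsf{SNR}\,z_i/\kappa(\theta)\big).$$

*Let $W=(W_1,\dots,W_m)$ consist of independent uniform segments of $g\ge g_0$ nats each, sent over (2) by any code. Let $t_1\le\dots\le t_m$ satisfy $S_{t_m}\le(m-1)g$. Let $\epsilon_j$ be the error probability of any estimate of $W_j$ from $y_1,\dots,y_{t_j}$ and $W^{j-1}=(W_1,\dots,W_{j-1})$. Then*

$$
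\sum_{j=1}^m\epsilon_j\exp\big\{\theta\big(S_{t_j}-(j-1)g\big)\big\}\ge\exp(-Kg^{2/3}).\tag{6}
$$

*Proof:* Put $\Delta_j=S_{t_j}-(j-1)g$ and

$$\sigma=\frac1{\kappa(\theta)},\qquad\lambda=\min\Big\{1,\frac2{1+\theta}\Big\},\qquad c=\sqrt\lambda-\sqrt\sigma .$$

For $\theta\le1$ we have $\lambda=1$ and $c^2=\theta\sigma$. For $\theta>1$ we have $\lambda=4\sigma$, $c^2=\sigma$ and $(1-\lambda)/2=(\theta-1)\sigma$. In both cases

$$
c^2+\frac{1-\lambda}2=\theta\sigma.\tag{7}
$$

Assign a unit interval of time to each real dimension. Let $x_w(\tau)$ be the piecewise constant received signal for message $w$, with the gains included. The channel outputs can be realized as the unit increments of $\sqrt\lambda\,Y^1+\sqrt{1-\lambda}\,Y^2$, where

$$
Y^1=\sqrt\lambda\int x_W+\beta^1,\qquad Y^2=\sqrt{1-\lambda}\int x_W+\beta^2,
$$

and $\beta^1,\beta^2$ are independent Brownian motions.

We also introduce the weaker test channel

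$$U=\sqrt\sigma\int x_W+\beta,$$

where $\beta$ is a Brownian motion. Write $U^{[j]}$ for its path up to the end of frame $t_j$. The unit increments of $U$ are sufficient for $W$, and $p(\cdot\mid\cdot)$ denotes their conditional density.

*Step 1: Information density and filtering error.* Let $\hat x_j(\tau)=\mathbb E[x_W(\tau)\mid U_{[0,\tau]},W^{j-1}]$. With integrals taken up to the end of frame $t_j$, define

$$
V_j=\frac12\int(x_W-\hat x_j)^2d\tau,\qquad M_j=\int(x_W-\hat x_j)\,d\beta .
$$

The likelihood ratio of $U$ given $W^{j-1}$, relative to noise alone, is a finite average of the exponentials $\exp(\sqrt\sigma\int x_w\,dU-\frac\sigma2\int x_w^2)$. By Itô's formula it equals $\exp(\sqrt\sigma\int\hat x_j\,dU-\frac\sigma2\int\hat x_j^2)$, as in [15]. Therefore

$$
\imath_j:=\ln\frac{p(U^{[j]}\mid W)}{p(U^{[j]}\mid W^{j-1})}=\sigma V_j+\sqrt\sigma M_j.\tag{8}
$$

Taking expectations gives Duncan's identity [16], $\sigma\mathbb EV_j=I(W;U^{[j]}\mid W^{j-1})\le mg$. Hence $\mathbb EM_j^2=2\mathbb EV_j\le2mg/\sigma$.

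*Step 2: The first segment that the test channel fails to deliver.* Let $\pi_j$ be the posterior probability of the true value of $W_j$ given $U^{[j]}$ and $W^{j-1}$. Call $j$ *unresolved* if $\pi_j\le e^{-\sqrt g}$. We allow the index $j=m+1$, with $t_{m+1}=t_m$ and $\imath_{m+1}=M_{m+1}=0$.

Let $p_0$ be the density under which the increments are independent and centered Gaussian, with variance $1+P_i$ in frame $i$, where $P_i=\sigma\,\mathsf{SNR}\,z_i$. A dimension of frame $i$ with signal value $x$ and noise value $n$ contributes

$$
\frac12\ln(1+P_i)+\frac{\sigma x^2+2\sqrt\sigma\,xn-P_in^2}{2(1+P_i)}
$$

to $\ln(p(U^{[j]}\mid W)/p_0(U^{[j]}))$. By the energy constraint, this log-likelihood ratio has, given $W$, mean at most $S_{t_j}$. Its conditional variance is at most

$$\sum_{i\le t_j}2N\frac{P_i+P_i^2/2}{(1+P_i)^2}\le2S_{t_j}\le2mg .$$

Next consider

$$
R_j=\frac{e^{(j-1)g}\,p_0(U^{[j]})\prod_{i<j}\pi_i}{p(U^{[j]}\mid W^{j-1})}.
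$$

For each value of $U^{[j]}$, the product $\prod_{i<j}\pi_i$ sums to one over the values of $W^{j-1}$. Hence $\mathbb ER_j=1$.

By the Chebyshev and Markov inequalities, if $g_0$ is large, then with probability at least $1/2$ the following hold for all $j\le m+1$:

$$
|M_j|\le g^{2/3},\qquad\ln\frac{p(U^{[j]}\mid W)}{p_0(U^{[j]})}\le S_{t_j}+g^{2/3},\qquad R_j\le e^{\sqrt g}.\tag{9}
$$

Suppose that (9) holds and that no $i<j$ is unresolved. The last two inequalities then give

$$
\imath_j\le\Delta_j+g^{2/3}+j\sqrt g.\tag{10}
$$

For $j=m+1$ this is impossible when $g_0$ is large, since $\imath_{m+1}=0$ and $\Delta_{m+1}\le-g$. So on the event (9) there is a first unresolved index $j\le m$, and it satisfies (10).

Using (8), we conclude that for some fixed $j\le m$ the event

$$
G=\big\{\pi_j\le e^{-\sqrt g},\ |M_j|\le g^{2/3},\ V_j\le v\big\},\qquad \sigma v=\Delta_j+(m+2)g^{2/3},
$$

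has probability at least $1/(2m)$. In particular $0\le v\le Kg$. By (8), $G$ is determined by $(W,U^{[j]})$. We keep this $j$ from now on. Norms and inner products are those of $L^2$ up to the end of frame $t_j$.

*Step 3: A nearby competitor.* Let $\mathcal H=(U^{[j]},W^{j-1})$. Given $\mathcal H$, draw $W'$ from the posterior law of $W$, independently of $W$. Let $G'$ be the event $G$ with $W'$ in place of $W$, and put

$$\xi=x_W-\hat x_j,\qquad\xi'=x_{W'}-\hat x_j .$$

Since $\hat x_j$ is a function of $\mathcal H$, conditional independence gives

$$
\mathbb P(G\cap G')=\mathbb E\,\mathbb P(G\mid\mathcal H)^2\ge\frac1{4m^2},\qquad
\mathbb E\big[\langle\xi,\xi'\rangle1_{G\cap G'}\big]=\mathbb E\big\|\mathbb E[\xi1_G\mid\mathcal H]\big\|^2\ge0 .
$$

On $G\cap G'$ we have $\|\xi\|^2\le2v$ and $\|\xi'\|^2\le2v$, so $\langle\xi,\xi'\rangle\le2v$. It follows that

$$
\mathbb P\big(G\cap G'\cap\{\langle\xi,\xi'\rangle\ge-1\}\big)\ge\frac1{4m^2(2v+1)} .
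$$

Also $\mathbb P(G\cap\{W'_j=W_j\})=\mathbb E[\pi_j1_G]\le e^{-\sqrt g}$. Hence the event

$$
F=G\cap G'\cap\{W_j\ne W_j'\}\cap\{\|x_W-x_{W'}\|^2\le4v+2\}
$$

has probability at least $1/(Kg)$. It is symmetric in $W$ and $W'$.

*Step 4: Return to the true channel.* Define

$$
\tilde Y=U+c\int\hat x_j=\sqrt\lambda\int x_W+\Big(\beta-c\int\xi\Big).
$$

The first expression shows that $\tilde Y$ is a function of $\mathcal H$. Given $W$, the process $\xi$ is bounded and adapted. By Girsanov's theorem [19, Sec. 3.5], weighting by $\exp(cM_j-c^2V_j)$ turns $\beta-c\int\xi$ into a Brownian motion. It therefore gives $\tilde Y$ the law of $Y^1$.

Let $\varepsilon(w,y)$ be the error probability of the estimate of $W_j$ given $W=w$ and $Y^1=y$. Using $c\le1$ and the symmetry of $F$,

$$
\epsilon_j=\mathbb E\big[e^{cM_j-c^2V_j}\varepsilon(W,\tilde Y)\big]
\ge\tfrac12e^{-g^{2/3}-c^2v}\;\mathbb E\big[1_F\big(\varepsilon(W,\tilde Y)+\varepsilon(W',\tilde Y)\big)\big].
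$$

On $F$, the two messages share $W^{j-1}$ and $\tilde Y$ but differ in segment $j$. The receiver must separate them using $Y^2$ alone. With $\bar\Phi$ the Gaussian tail function, the two error probabilities therefore add up to at least

$$
2\bar\Phi\Big(\tfrac12\sqrt{(1-\lambda)(4v+2)}\Big)\ge\frac{e^{-(1-\lambda)v/2}}{K\sqrt g}.
$$

Here we used $\bar\Phi(y)\ge e^{-y^2/2}/(\sqrt{2\pi}(1+y))$ for $y\ge0$. By (7),

$$\epsilon_j\ge\exp(-\theta\sigma v-Kg^{2/3}).$$

Since $\sigma v=\Delta_j+(m+2)g^{2/3}$, the $j$th term alone satisfies (6). $\square$

We can now state the main result. Take $\rho=\min\{1,\sqrt\theta\}$ in the definition of $e(z)$, and put

$$
\bar r(z)=N\ln\Big(1+\frac{\mathsf{SNR}\,z}{\kappa(\theta)}\Big),\qquad\underline r(z)=\frac{e(z)}{\rho+\theta}.
$$

**Theorem 2.** *Let $\theta>0$, and let the bandwidth and power be arbitrary.*

*(a) If $\Lambda[\theta(a-\bar r)]>0$, then $\theta$ is not achievable.*

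*(b) If $\Lambda[\theta(a-\underline r)]<0$, then a single scheme has $\sup_t\mathbb Ee^{\theta Q_t}<\infty$, so $\theta$ is achievable. In this scheme the transmitter learns about the fading only through one bit sent after each frame.*

*In particular,*

$$
C_E(\theta;\underline r)\le C^\star(\theta)\le C_E(\theta;\bar r).\tag{11}
$$

*Proof of (a):* We show that the hypothesis implies, for all schemes,

$$
\liminf_{q\to\infty}\frac1q\ln\sup_t\mathbb P\{Q_t\ge q\}\ge-\theta.\tag{12}
$$

By (F1) and the continuity of $\kappa$, the hypothesis also holds at a slightly smaller exponent. Applying (12) there proves (a).

Tilt the environment by $f=\theta(a-\bar r)$. By (F2), under $\tilde{\mathbb P}$ we have $A_t/t\to\tilde a$ and $S_t/t\to\tilde r$, with $\tilde a>\tilde r\ge0$. Fix $\delta>0$, and choose $m$ so that

$$(\tilde r/\tilde a)(m\delta+1)<(m-1)\delta .$$

Cut the data into segments of $g$ nats, where $g$ is $\delta q$ rounded up to a whole number of bits. Define the stopping times

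$$t_j=\min\{t:A_t\ge jg+q\}.$$

An error in $W_j$ at the end of frame $t_j$ implies $Q_{t_j}\ge q$. For large $q$, with $\tilde{\mathbb P}$-probability at least $1/2$, we have $S_{t_m}\le(m-1)g$ and $t_m\le n$, where $n=\lceil Kq\rceil$.

Let $\epsilon_j$ be the conditional probability of an error in $W_j$ at time $t_j$, given the environment. On the event just described, apply Theorem 1 conditionally on the environment, the shared randomness, and the bits after segment $m$. Since (6) is linear in the error probabilities, we may average over the last two. Thus

$$
\tfrac12e^{-Kg^{2/3}}\le\sum_{j=1}^m\sum_{t=1}^n\tilde{\mathbb E}\Big[1\{t_j=t\}\,\epsilon_j\,e^{\theta(S_t-(j-1)g)}\Big].
$$

The scheme is causal, so the quantity in brackets is $\mathcal F_t$-measurable. We may therefore replace $\tilde{\mathbb E}[\,\cdot\,]$ by $\mathbb E[L_t\,\cdot\,]$. Because $\Lambda[f]>0$, (4) gives $L_t\le Ke^{\theta(A_t-S_t)}$, and $S_t$ cancels. Moreover $A_{t_j}\le jg+q+a_{\max}$. Hence

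$$
\tfrac12e^{-Kg^{2/3}}\le Kmn\,e^{\theta(q+g)}\sup_t\mathbb P\{Q_t\ge q\}.
$$

Letting $q\to\infty$ and then $\delta\to0$ proves (12).

*Proof of (b):* By (F1), there is a multiple $k_0$ of $\ln2$ such that $r=\min\{\underline r,k_0\}$ still satisfies $\Lambda[\theta(a-r)]<0$. In this part let $S_t=\sum_{i\le t}r(z_i)$. After frame $t$ the receiver returns

$$b_t=\lfloor S_t/k_0\rfloor-\lfloor S_{t-1}/k_0\rfloor\in\{0,1\},$$

and we set $b_0=0$. Each returned one admits up to $k_0$ nats from the buffer into the encoder. The total admitted by frame $t$ is

$$
D_t=\min\{A_t',\,D_{t-1}+k_0b_{t-1}\},\qquad D_0=0,
$$

where $A'_t$ is $A_t$ rounded down to a whole number of bits.

Let $\Sigma_t=k_0\sum_{i<t}b_i$. Then $S_t-2k_0\le\Sigma_t\le S_t$ and $D_t=\min_{0\le i\le t}\{A_i'+\Sigma_t-\Sigma_i\}$. Consequently, for $u\le t$,

$$
D_t-D_u\le S_t-S_u+2k_0,\qquad D_u\ge\min_{0\le i\le u}\{A_i+S_u-S_i\}-3k_0.\tag{13}
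$$

The shared randomness assigns an independent uniform vector in $\{\pm\sqrt{\mathsf{SNR}}\}^{2N}$ to each pair consisting of a frame and a bit string. In frame $t$ the transmitter sends the vector of the string admitted so far. The receiver knows $D_1,\dots,D_t$ and decodes by maximum likelihood.

Suppose that the first wrong bit was admitted in frame $u+1$. Then $Q_t\le A_t-D_u$. Moreover, one of at most $e^{D_t-D_u}$ competitors is at least as likely as the true string on frames $u+1,\dots,t$, and each competitor has signals independent of the true ones on those frames. By (5), (13) and $e(z)\ge(\rho+\theta)r(z)$, the probability of this event given the environment is at most

$$e^{2k_0}e^{-\theta(S_t-S_u)} .$$

The case of no wrong admitted bit is covered by $u=t$. Hence

$$
\mathbb E[e^{\theta Q_t}\mid\mathcal F_t]\le e^{2k_0}\sum_{u=0}^te^{\theta(A_t-D_u-S_t+S_u)}
\le K\sum_{i=0}^t(t-i+1)\,e^{\theta[(A_t-A_i)-(S_t-S_i)]}.
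$$

By (F1), the expectation of the right side is at most $K\sum_{\ell\ge0}(\ell+1)e^{\ell\Lambda[\theta(a-r)]}<\infty$. $\square$

*Remark:* The constants in Theorem 1 do not depend on $N$, and a finite code spans finitely many dimensions. Part (a) therefore also holds for unlimited bandwidth, with $\bar r(z)=\mathcal Ez/\kappa(\theta)$. It covers any power control policy based on the current gain, since such a policy can be absorbed into $z_t$.

## V. Energy Efficiency in the Wideband Regime

In this section $\mathcal E$ is fixed and $B\to\infty$. We first record that the two sides of (11) meet at low SNR.

**Lemma 1.** *If $\mathsf{SNR}\to0$ while $\mathcal E$ remains bounded, then*

$$C^\star(\theta)=C_E(\theta;\bar r)+O(N\,\mathsf{SNR}^2).$$

*If $\theta\le1$, the remainder is $o(N\,\mathsf{SNR}^2)$.*

*Proof:* See the Appendix.

**Theorem 3.** *Let $s=\theta\mathcal E/\kappa(\theta)$. In the wideband regime, for every $\theta>0$,*

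$$
\lim_{B\to\infty}C^\star(\theta)=\frac{\phi(s)}\theta,\qquad\frac{E_b}{N_0}_{\min}=\frac{\theta\mathcal E\ln2}{\phi(s)}.\tag{14}
$$

*If $\theta\le1$ and the gains are independent from frame to frame, then*

$$
\mathcal S_0=\frac{2\,\mathbb E[e^{-sz}]\,\big(\ln\mathbb E[e^{-sz}]\big)^2}{s^2\,\mathbb E[z^2e^{-sz}]}.\tag{15}
$$

*Random arrivals that are independent of the fading can be carried with exponent $\theta$ at all large bandwidths if $\alpha(\theta)<\phi(s)/\theta$, and at no bandwidth if $\alpha(\theta)>\phi(s)/\theta$.*

*Proof:* Put $\gamma=\mathcal E/\kappa(\theta)$. Then $\bar r(z)=N\ln(1+\gamma z/N)$ increases to $\gamma z$. By (F1), $C_E(\theta;\bar r)$ increases to $\phi(s)/\theta$. Lemma 1 gives the limit in (14), and (11) shows that no finite bandwidth does better. The proof of Lemma 1 shows that $C_E(\theta;\underline r)$ has the same limit, so the last assertion follows from Theorem 2.

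For independent gains, note that $0\le N(\gamma z-\bar r)\le\gamma^2z^2/2$ and that $N(\gamma z-\bar r)\to\gamma^2z^2/2$. Dominated convergence gives

$$
C_E(\theta;\bar r)=\frac{\phi(s)}\theta-\frac{\gamma^2}{2N}\,\frac{\mathbb E[z^2e^{-sz}]}{\mathbb E[e^{-sz}]}+o(1/N).
$$

By Lemma 1, $C^\star$ has the same expansion when $\theta\le1$. Substituting $1/N=\mathsf{SNR}/\mathcal E$ gives (15). $\square$

To illustrate, take the parameters of [6]: independent Rayleigh fading, $\bar P/N_0=10^4$ and $T=2$ ms. Then $\mathcal E=20$ and $\phi(s)=\ln(1+s)$. The minimum bit energies, in dB, are as follows.

| QoS exponent per bit | 0.001 | 0.01 | 0.1 | 1 |
|---|---|---|---|---|
| Error-free variable-rate model ($\kappa$ replaced by 1) | −1.53 | −1.03 | 1.68 | 7.70 |
| Error-free fixed-rate model of [6] | 2.79 | 3.11 | 5.06 | 10.09 |
| Optimum over all schemes (Theorem 3) | −1.21 | −0.15 | 3.36 | 10.15 |
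| Optimum without feedback (Theorem 5) | −0.58 | 1.21 | 5.02 | 11.21 |

The variable-rate model is optimistic in every column. For loose constraints, the fixed-rate model spends up to 4 dB more than is necessary with the same power constraint and the same amount of feedback. In the last column, its value is below what any scheme of Section II can attain.

## VI. Energy Efficiency in the Low-Power Regime

We now fix the bandwidth and let $\bar P\to0$.

**Theorem 4.** *In the low-power regime, for every $\theta>0$,*

$$
\frac{E_b}{N_0}_{\min}=\frac{\kappa(\theta)\ln2}{\mathbb Ez}.\tag{16}
$$

*No choice of bandwidth and power gives a smaller bit energy. If $\theta\le1$ and the gains are independent from frame to frame, then*

$$
\mathcal S_0=\frac{2(\mathbb Ez)^2}{\mathbb Ez^2+\theta TB\,\mathrm{Var}(z)}.\tag{17}
$$

*Proof:* Let $s=\theta\mathcal E/\kappa(\theta)$. By (11) and (F3), at all bandwidths and powers,

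$$C^\star(\theta)\le\phi(s)/\theta\le\mathcal E\,\mathbb Ez/\kappa(\theta).$$

As $\mathsf{SNR}\to0$, the function $\bar r$ differs from $\mathcal Ez/\kappa(\theta)$ by $O(\mathsf{SNR}^2z^2)$. By (F1) and Lemma 1, $C^\star=\phi(s)/\theta+O(\mathsf{SNR}^2)$. Since $\phi'(0)=\mathbb Ez$, this proves (16).

For independent gains put $P=\mathsf{SNR}/\kappa(\theta)$. A second-order expansion, dominated by a multiple of $z^2$, gives

$$
\frac{C_E(\theta;\bar r)}N=P\,\mathbb Ez-\frac{P^2}2\big(\mathbb Ez^2+\theta N\,\mathrm{Var}(z)\big)+o(P^2).
$$

Lemma 1 then yields (17). $\square$

*Remark:* In the error-free models of [5], [6], the minimum bit energy at low power does not depend on $\theta$. Theorem 4 shows that this conclusion does not survive once decoding errors are counted. The penalty is exactly $10\log_{10}\kappa(\theta)$ dB. For an exponent of 0.01 per bit it is about 1 dB.

## VII. The Effect of Removing the Feedback

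Suppose now that arrivals are constant and that the transmitter knows nothing about the environment. Let $C^\circ(\theta)$ be the supremum of the rates at which $\theta$ is achievable by such schemes.

**Theorem 5.** *For every $\theta>0$ and every bandwidth,*

$$
C^\circ(\theta)\le\max_{0\le\rho\le1}\frac1{\rho+\theta}\,\phi\Big(\frac{\rho\,\mathcal E}{1+\rho}\Big).\tag{18}
$$

*The bound is attained in the limit $B\to\infty$ with $\mathcal E$ fixed.*

*Proof:* For the direct part, use the code of Theorem 2(b) with any $\rho\in[0,1]$, and admit every bit on arrival. By (5) and (F1),

$$
\mathbb Ee^{\theta Q_t}\le K\sum_{\ell\ge0}\exp\big\{\ell\big((\rho+\theta)a+\Lambda[-e]\big)\big\}.
$$

This is finite if $(\rho+\theta)a<-\Lambda[-e]$. By (21) in the Appendix, $e(z)\to\rho\mathcal Ez/(1+\rho)$ as $B\to\infty$. Hence $-\Lambda[-e]\to\phi(\rho\mathcal E/(1+\rho))$.

For the converse, let $a$ exceed the right side of (18). Then

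$$
E_r:=\max_{0\le\rho\le1}\Big[\phi\Big(\frac{\rho\,\mathcal E}{1+\rho}\Big)-\rho a\Big]<\theta a .
$$

Let $\rho$ attain this maximum, and put

$$s=\frac{\rho\mathcal E}{1+\rho},\qquad\mu=\mathcal E\phi'(s),\qquad I=\phi(s)-s\phi'(s)\ge0 .$$

The derivative in $\rho$ of the maximized function is $\mu/(1+\rho)^2-a$. Thus one of three cases occurs.

* If $\rho=0$, then $\mu\le a$. Put $\vartheta_0=0$.
* If $0<\rho<1$, then $\mu=(1+\rho)^2a$. Put $\vartheta_0=\rho^2$.
* If $\rho=1$, then $\mu\ge4a$. Put $\vartheta_0=\mu/(2a)-1$.

In each case, substitution gives

$$
\mu/\kappa(\vartheta_0)\le a,\qquad I+\vartheta_0a=E_r.\tag{19}
$$

Fix $\vartheta>\vartheta_0$, a number $a'$ with $\mu/\kappa(\vartheta)<a'<a$, and $\delta>0$. Choose $m$ with $(a'/a)(m\delta+1)<(m-1)\delta$. Define $g$, $W_j$ and $t_j$ as in the proof of Theorem 2(a), and let $u_j=\lfloor(j-1)g/a\rfloor$. The times $t_j$ are now deterministic, and $t_j-u_j\le(q+g)/a+2$.

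Let $\epsilon_j$ be the least error probability for $W_j$, given the gains, of a receiver that knows $W^{j-1}$, the shared randomness, and $y_1,\dots,y_{t_j}$. Then $\mathbb P\{Q_{t_j}\ge q\}\ge\mathbb E\epsilon_j$. The signals in frames $1,\dots,u_j$ depend on no bits beyond $W^{j-1}$, and no signal depends on the gains. Hence $\epsilon_j$ is a function of the gains in the window $u_j<i\le t_j$ alone. This is Pinsker's observation [10].

Tilt the environment by $f=-sz$. Let $H_j$ be the event that the average gain in window $j$ is at least $\phi'(s)-\delta$, and let $S_t$ be as in Theorem 1 with exponent $\vartheta$. By (F3), with $\tilde{\mathbb P}$-probability tending to one, all the $H_j$ occur and $S_{t_j}\le a't_j$ for all $j\le m$. In that case $S_{t_m}\le(m-1)g$ and $S_{t_j}-(j-1)g\le q+g+a$.

Revealing the bits after segment $m$ can only reduce $\epsilon_j$. Theorem 1 therefore gives, for large $q$,

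$$
\sum_{j=1}^m\tilde{\mathbb E}[\epsilon_j1_{H_j}]\ge\tfrac12\exp\big\{-\vartheta(q+g+a)-Kg^{2/3}\big\}.\tag{20}
$$

Consider $J_{u_j}$ together with the environment in window $j$. Its law under $\tilde{\mathbb P}$ has density at most $KL_{t_j}/L_{u_j}$ with respect to its true law, because every state has positive stationary probability. On $H_j$ this density is at most $K\exp\{(t_j-u_j)(I+s\delta)\}$. Combining this with (20),

$$
\liminf_{q\to\infty}\frac1q\ln\sup_t\mathbb P\{Q_t\ge q\}\ge-(1+\delta)\Big(\vartheta+\frac{I+s\delta}a\Big).
$$

Let $\delta\to0$ and $\vartheta\to\vartheta_0$. By (19), the right side tends to $-E_r/a$, which exceeds $-\theta$. $\square$

**Corollary 1.** *Consider the unfaded Gaussian channel without feedback, in the limit of infinite bandwidth, with capacity $\mathcal E$ per frame. At rate $0<a<\mathcal E$, the largest exponent with which the probability of missing a deadline decays in the delay is*

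$$
\begin{cases}\mathcal E/2-a,&a\le\mathcal E/4,\\(\sqrt{\mathcal E}-\sqrt a)^2,&a\ge\mathcal E/4.\end{cases}
$$

*Proof:* Here $\phi(s)=s$, so the right side of (18) is $\mathcal E/\kappa(\theta)$. The delay exponent is $\theta a$, where $\kappa(\theta)=\mathcal E/a$. $\square$

The achievability in Corollary 1 and its converse for $a\ge\mathcal E/4$ are due to Sahai [13]. The converse for $a<\mathcal E/4$ is the new part.

## VIII. Conclusion

We have given the effective capacity an operational meaning by counting decoding errors and queueing delays in one backlog. At every bandwidth, the throughput under a QoS exponent $\theta$ is at most the classical effective capacity at an SNR reduced by $\kappa(\theta)$. In the wideband and low-power regimes, one feedback bit per frame attains this bound. The minimum bit energy is thereby determined for all $\theta$, and the wideband slope for $\theta\le1$. The wideband limit without feedback has been determined as well.

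The bounds in (11) do not coincide at a fixed nonzero SNR, and they do not determine the wideband slope for $\theta>1$. Feedback that depends on the noise is outside the model and can give larger exponents [11].

## Appendix: Proof of Lemma 1

Let $\nu=1+\rho\in[1,2]$. The even function $\cosh^\nu(u/\nu)$ has sixth derivative bounded by $Ke^{|u|}$. Its Taylor polynomial of degree five is

$$
1+\frac{u^2}{2\nu}+\Big(\frac1{8\nu^2}-\frac1{12\nu^3}\Big)u^4 .
$$

Put $u=\sqrt P\,G$, take expectations, and expand the logarithm. For $P\le1$ this gives

$$
\Big|e_0(P)-\frac{\rho P}{2(1+\rho)}+\frac{\rho P^2}{4(1+\rho)^3}\Big|\le K\min\{P^2,P^3\}.\tag{21}
$$

Since $1\le\cosh^\nu(u/\nu)\le\cosh u$, we have $0\le e_0(P)\le P/2$. Hence (21) holds for $P\ge1$ as well. The expansion itself is known from the study of wideband error exponents [20].

For $\rho=\min\{1,\sqrt\theta\}$ we have $(1+\rho)(\rho+\theta)/\rho=\kappa$, where $\kappa=\kappa(\theta)$. With $P=\mathsf{SNR}\,z$, it follows that

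$$
\frac{\underline r}N=\frac P\kappa-\frac{P^2}{2\kappa(1+\rho)^2}+O(\min\{P^2,P^3\}),\qquad
\frac{\bar r}N=\frac P\kappa-\frac{P^2}{2\kappa^2}+O(\min\{P^2,P^3\}).
$$

Thus $\mathbb E|\bar r-\underline r|=O(N\,\mathsf{SNR}^2)$. If $\theta\le1$, then $(1+\rho)^2=\kappa$, and the quadratic terms agree. Dominated convergence then gives $\mathbb E|\bar r-\underline r|=o(N\,\mathsf{SNR}^2)$. The same estimates hold conditionally on each state of the chain.

Finally, $|e^{-\theta\bar r}-e^{-\theta\underline r}|\le\theta|\bar r-\underline r|$. The numbers $\mathbb E[e^{-\theta\bar r}\mid J=l]\ge\mathbb E[e^{-\theta\mathcal Ez}\mid J=l]$ are bounded away from zero while $\mathcal E$ is bounded. By (F1), the two sides of (11) differ by $O(N\,\mathsf{SNR}^2)$, and by $o(N\,\mathsf{SNR}^2)$ when $\theta\le1$. $\square$
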